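\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathrm{R}}
\newcommand{\Zer}{\mathrm{Zer}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sign conditions on a variety]{A short proof of the Barone--Basu bound on the number of connected components of sign conditions on a variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V\subset\R^k$ be a variety over a real closed field, of real dimension at most $k'$ and cut out by polynomials of degree at most $d_0$, and let $\cP$ be a family of $s$ polynomials of degree at most $d$. Barone and Basu gave an explicit bound for the total number of semi-algebraically connected components of the sign conditions of $\cP$ on $V$. For $2d_0\le d$ it has the form $(sd)^{k'}d_0^{k-k'}O(1)^k$. We give a short proof of their theorem, including its version with individual degrees, and obtain the slightly smaller bound
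\[
\sum_{j=0}^{k'}4^j\binom{s}{j}\binom{k}{k'-j}(2d_0-1)^{k-k'}d^{\,j}\bigl(\max\{2d_0,d\}-1\bigr)^{k'-j}.
\]
The proof attaches to each component a constrained local minimum of one polynomial, and counts these minima with the theorems of Sard and B\'ezout. It uses neither infinitesimals nor algebraic topology.
\end{abstract}

\maketitle

\section{Introduction}

We work over an arbitrary real closed field $\R$. For a finite set $\cQ\subset\R[X_1,\ldots,X_k]$, we write $\Zer(\cQ,\R^k)$ for its set of common zeros. Let $V$ be such a variety and $\cP$ a second finite set of polynomials. Each \emph{sign condition} $\sigma\in\{0,1,-1\}^{\cP}$ has a \emph{realization}
\[
\RR(\sigma,V)=\{x\in V\mid \sign P(x)=\sigma(P)\text{ for all }P\in\cP\}.
\]
We call the semi-algebraically connected components of these sets the \emph{cells} of $\cP$ on $V$. With $b_0$ denoting the number of components, there are $\sum_\sigma b_0(\RR(\sigma,V))$ cells. The purpose of this paper is to give a simple proof of the bound on this number due to Barone and Basu \cite{BB12}.

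\subsection{History and prior results}

Ole{\u\i}nik and Petrovski{\u\i} \cite{OP}, Thom \cite{Thom} and Milnor \cite{Milnor} showed that a variety in $\R^k$ defined in degree $d$ has $O(d)^k$ components. For $s$ polynomials of degree at most $d$, the cells on $\R^k$ were bounded by Warren \cite{Warren} in the case of strict signs, and by Pollack and Roy \cite{PR} in general. Basu, Pollack and Roy \cite{BPR96,BPR05} treated varieties of real dimension $k'$ that are also defined in degree $d$, and obtained the bound $\sum_{j\le k'}\binom sj4^jd(2d-1)^{k-1}$.

In incidence geometry the equations of $V$ often have degree $d_0$ much smaller than $d$, and one needs the exponent of $d$ to be $k'$. Barone and Basu achieved this. Put $d_P=\deg P$ for $P\in\cP$, and for $\cI\subset\cP$ put
\begin{equation}\label{eqn:degrees}
d_\cI=\prod_{P\in\cI}d_P,\qquad e_\cI=\max\bigl(\{2d_0\}\cup\{d_P\mid P\in\cI\}\bigr).
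\end{equation}
Their result \cite[Theorem 1.1]{BB12} bounds the number of cells by
\begin{equation}\label{eqn:BB}
\sum_{j=0}^{k'}\ \sum_{\substack{\cI\subset\cP\\ \#\cI=j}}4^j\left(\binom{k+1}{k-k'+j+1}(2d_0)^{k-k'}d_\cI\,e_\cI^{\,k'-j}+2(k-j+1)\right).
\end{equation}
For $d_P\le d$ they also state the consequence obtained by replacing every $d_P$ by $d$ and the inner summation by the factor $\binom{s+1}{j}$.

Their method was extended to longer sequences of degrees in \cite{BB16}, which recovers the result with an unspecified factor $O(1)^k$. Solymosi and Tao \cite[Theorem A.2]{ST} gave a short argument for a weaker statement. It concerns one polynomial, uses the complex dimension of the variety, and leaves the dependence on $d_0$ and $k$ unspecified. Walsh \cite{Walsh}, and Basu and Parida \cite{BP}, proved related bounds in terms of the degree of a complex variety. None of these results contains \eqref{eqn:BB}.

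\subsection{Main result}

We prove the theorem of Barone and Basu in the following form.

\begin{theorem}\label{thm:main}
Let $\cQ,\cP\subset\R[X_1,\ldots,X_k]$ be finite. Assume that the members of $\cQ$ have degree at most $d_0$, where $d_0\ge1$, that each $P\in\cP$ has degree at most $d_P$, where $d_P\ge0$, and that $V=\Zer(\cQ,\R^k)$ has real dimension at most $k'$, where $0\le k'\le k$. Then, in the notation \eqref{eqn:degrees},
\begin{equation}\label{eqn:main}
\sum_{\sigma}b_0(\RR(\sigma,V))\le
\sum_{j=0}^{k'}\ \sum_{\substack{\cI\subset\cP\\ \#\cI=j}}4^j\binom{k}{k'-j}(2d_0-1)^{k-k'}d_\cI\,(e_\cI-1)^{k'-j}.
\end{equation}
In particular, if $\cP$ consists of $s$ polynomials of degree at most $d$, the number of cells is at most
\[
\sum_{j=0}^{k'}4^j\binom{s}{j}\binom{k}{k'-j}(2d_0-1)^{k-k'}d^{\,j}\bigl(\max\{2d_0,d\}-1\bigr)^{k'-j}.
\]
\end{theorem}

\subsection{A few remarks}

\begin{remark}
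We have $\binom{k}{k'-j}\le\binom{k+1}{k'-j}=\binom{k+1}{k-k'+j+1}$, so each term of \eqref{eqn:main} is at most the corresponding term of \eqref{eqn:BB}. Hence Theorem \ref{thm:main} implies both assertions of \cite[Theorem 1.1]{BB12}. This includes the degenerate case $d_0=0$, in which $V$ is empty or equal to $\R^k$. For $V=\R^k$, apply the theorem with $d_0=1$ and $k'=k$. The term $\cI=\emptyset$ is then $1$, and every other non-zero term has $e_\cI-1\le\max_{P\in\cI}d_P$.
\end{remark}

\begin{remark}
The gain in the constants is minor, and our point is the proof. The argument in \cite{BB12} takes place in fields of Puiseux series with five infinitesimals. It relies on the conic structure at infinity, coordinates transverse to the iterated singular loci of $V$, the smoothness of generic polar varieties, the Betti numbers of complex projective complete intersections, and the Smith inequality. None of these is needed here, and no result of \cite{BB12} is used.
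\end{remark}

\subsection{Outline of the proof of Theorem \ref{thm:main}}

Let $Q$ be the sum of the squares of the equations of $V$, and let $c=k-k'$. In suitable coordinates, each point of $V$ is a strict local minimum of $Q$ as a function of $X_1,\ldots,X_c$. Such a minimum survives when a small linear function is subtracted. So, for all small $a\in\R^c$, the set
\[
W_a=\{\partial Q/\partial X_1=a_1,\ \ldots,\ \partial Q/\partial X_c=a_c\}
\]
passes close to every cell. For generic $a$ it is a manifold of dimension $k'$, by Sard's theorem.

The set $W_a$ may also have branches that leave $V$ and join different cells. For this reason we count local minima on $W_a$, and not components. We minimize a perturbation of $Q$ itself, which keeps the minima near $V$, subject to slightly modified sign conditions. Each cell yields its own minimum, and at most $k'$ of the constraints coming from $\cP$ are active there. B\'ezout's theorem, applied to the Lagrange equations, then gives \eqref{eqn:main}.

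\subsection{Connection to prior work}

The idea of replacing $V$ by a nearby complete intersection of dimension $k'$ is due to Basu, Pollack and Roy \cite{BPR97}. In \cite{BB12}, and again in \cite{BL}, this is a polar variety of the boundary of a tube around $V$. Our Proposition \ref{prop:gradient} is a variant of the fibrewise extremum argument in \cite[Proposition 3.4]{BB12}. The use of four levels $\pm\delta,\pm\eps$ for each polynomial is taken from \cite{BPR05,BB12}.

Proposition \ref{prop:count} is standard, and we prove it for completeness. Generic perturbation of the constraint levels and of the linear part of the objective is familiar in optimization \cite{SR}, and Sard's and B\'ezout's theorems are combined in a similar way in \cite[Appendix A]{ST}. Solutions of Lagrange systems are counted in \cite{SEDT,NR}. Barone and Basu themselves remark that such a count could replace their topological estimate for non-singular complete intersections \cite[Section 2.2]{BB12}.

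What appears to be new is the reduction to that count: we use a level set of the partial gradient in place of the polar variety, and we move $Q$ from the equations into the function being minimized. All the general position we need then comes from varying constant terms in equations.

Section \ref{sec:prelim} states the textbook results we rely on and proves three short auxiliary statements. Section \ref{sec:main} contains the proof of Theorem \ref{thm:main}, and Section \ref{sec:application} records the case used in polynomial partitioning.

\section{Preliminaries}\label{sec:prelim}

\subsection{The theorems of Sard and B\'ezout}

We give $\R^n$ the Euclidean topology, with norm $|x|$ and inner product $\langle x,y\rangle$. The following facts hold over every real closed field \cite[Chapter 2]{BCR}.
\begin{itemize}
\item A semi-algebraic set has finitely many semi-algebraically connected components. They are semi-algebraic and closed in the set.
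\item The distance to a non-empty semi-algebraic set is a continuous semi-algebraic function. Every continuous semi-algebraic function on a non-empty closed and bounded semi-algebraic set attains its minimum.
\item Projections do not increase dimension. A semi-algebraic subset of $\R^n$ of dimension less than $n$ lies in the zero set of a non-zero polynomial. We call such a subset \emph{thin}. Finitely many thin sets cannot cover a ball.
\item The implicit function theorem holds for Nash (that is, semi-algebraic and $C^\infty$) maps, and hence so does the Lagrange multiplier rule.
\end{itemize}

A point $v$ is a \emph{regular value} of a map if the differential is surjective at every preimage of $v$. This includes the case where $v$ has no preimage.

\begin{theorem}[Sard; {\cite[Theorem 9.6.2]{BCR}}]\label{thm:sard}
For a Nash map from a Nash manifold to $\R^n$, all points of $\R^n$ outside a thin set are regular values.
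\end{theorem}

\begin{theorem}[B\'ezout, for two groups of variables]\label{thm:bezout}
Let $F_1,\ldots,F_{k+m}$ be polynomials over $\R$ in $X=(X_1,\ldots,X_k)$ and $Y=(Y_1,\ldots,Y_m)$, with $F_i$ of degree at most $p_i\geq0$ in $X$ and at most $q_i\geq0$ in $Y$. The number of their common zeros in $\R^{k+m}$ at which the Jacobian matrix is invertible is at most the coefficient of $\alpha^k\beta^m$ in $\prod_i(p_i\alpha+q_i\beta)$.
\end{theorem}

Over the real numbers this is part of the classical bound on isolated complex zeros; see \cite{MS} or \cite[Chapter IV, \S2.1]{Sh}. For fixed $k,m,p_i,q_i$ the statement is a first-order sentence, so the Tarski--Seidenberg principle carries it over to $\R$.

\subsection{Counting constrained minima}

\begin{proposition}\label{prop:count}
Let $G,H_1,\ldots,H_m\in\R[X_1,\ldots,X_k]$, where $0\le m\le k$, with $\deg G\le e$ and $\deg H_i\le p_i\le e$ for integers $e\ge1$ and $p_i\ge0$. Let $v$ be a regular value of $H=(H_1,\ldots,H_m)$, and let $Z=H^{-1}(v)$. Then for all $u\in\R^k$ outside a thin set, the function $G(x)-\langle u,x\rangle$ has at most
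\[
\binom km\,p_1\cdots p_m\,(e-1)^{k-m}
\]
local minimum points on $Z$.
\end{proposition}

\begin{proof}
We may assume $Z\ne\emptyset$. Then $Z\times\R^m$ is a Nash manifold of dimension $k$. By Theorem \ref{thm:sard}, every $u$ outside a thin set is a regular value of
\[
\Phi\colon Z\times\R^m\to\R^k,\qquad \Phi(x,\lambda)=\nabla G(x)-\sum_{i=1}^m\lambda_i\nabla H_i(x).
\]
Fix such a $u$. By the multiplier rule, each local minimum point $x$ extends to a solution $(x,\lambda)$ of the $m+k$ equations
\[
H(x)=v,\qquad \nabla G(x)-\sum_{i=1}^m\lambda_i\nabla H_i(x)=u.
\]
At any solution, a vector in the kernel of the Jacobian matrix is tangent to $Z\times\R^m$ and is annihilated by $d\Phi$. It is therefore zero, since $d\Phi$ is a surjection between spaces of dimension $k$. By Theorem \ref{thm:bezout}, the number of solutions is at most the coefficient of $\alpha^k\beta^m$ in $p_1\cdots p_m\,\alpha^m((e-1)\alpha+\beta)^k$, which is the stated number.
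\end{proof}

\subsection{Choice of coordinates}

The real dimension enters only through the following form of Noether normalization.

\begin{lemma}\label{lem:noether}
Let $V\subset\R^k$ be semi-algebraic of dimension at most $k'$, where $0\le k'\le k$. After a linear change of coordinates, the projection of $V$ to the last $k'$ coordinates has finite fibres.
\end{lemma}

\begin{proof}
We use induction on $k-k'$, the case $k=k'$ being trivial. If $k>k'$, some non-zero polynomial $F$ vanishes on $V$. Take as first basis vector a non-zero vector at which the top-degree form of $F$ does not vanish. Then the leading coefficient of $F$ in $X_1$ is a non-zero constant, so the projection that forgets $X_1$ has finite fibres on $V$. Now apply the induction hypothesis to the image of $V$ in $\R^{k-1}$.
\end{proof}

\subsection{Level sets of a partial gradient}

\begin{notation}
For $0\le c\le k$ we write $\nabla_cQ$ for the map $(\partial Q/\partial X_1,\ldots,\partial Q/\partial X_c)$ from $\R^k$ to $\R^c$.
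\end{notation}

\begin{proposition}\label{prop:gradient}
Let $Q$ be a non-negative polynomial on $\R^k$, let $Q(x)=0$, and suppose that $Q$ has finitely many zeros on $x+(\R^c\times\{0\})$. Let $B$ be an open ball centred at $x$. Then for every sufficiently small $a\in\R^c$ there is a point $y\in B$ with $\nabla_cQ(y)=a$.
\end{proposition}

\begin{proof}
The case $c=0$ is trivial. Otherwise put $q(h)=Q(x+(h,0))$ for $h\in\R^c$. Choose $\rho>0$, smaller than the radius of $B$, such that $q$ has no zero on the sphere $|h|=\rho$. Let $\mu>0$ be the minimum of $q$ on this sphere. If $|a|<\mu/\rho$, then $q(h)-\langle a,h\rangle$ is positive on the sphere and zero at its centre. Its minimum over $|h|\le\rho$ is thus attained at an interior point $h$, where $\nabla q(h)=a$. Take $y=x+(h,0)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

We keep the hypotheses of Theorem \ref{thm:main} and assume $V\neq\emptyset$. Put $c=k-k'$ and $Q=\sum_{F\in\cQ}F^2$. Then $Q\ge0$, the zero set of $Q$ is $V$, and $\nabla_cQ$ vanishes on $V$. By Lemma \ref{lem:noether} we may assume that $V$ meets every translate of $\R^c\times\{0\}$ in a finite set.

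Let $C_1,\ldots,C_N$ be the cells, and pick a point $x_i\in C_i$ for each $i$. After a dilation we may also assume that $|x_i|<1$ for all $i$. Fix $\eps>0$ smaller than all the non-zero numbers $|P(x_i)|$, $P\in\cP$.

For a parameter $w=(\delta,a,t)\in\R\times\R^c\times\R^{\cP}$, let $S_w$ be the set of points $x$ in the closed unit ball of $\R^k$ such that
\begin{equation}\label{eqn:S}
\begin{gathered}
Q(x)+\delta|x|^2\le\delta,\qquad \nabla_cQ(x)=a,\\
|P(x)-t_P|\le\delta\ \text{ or }\ |P(x)-t_P|\ge\eps\qquad\text{for each }P\in\cP.
\end{gathered}
\end{equation}
The next two propositions show that, for suitable $w$, this set falls into $N$ separated non-empty pieces.

\begin{proposition}\label{prop:separate}
There are pairwise disjoint open semi-algebraic sets $U_1,\ldots,U_N$ with $x_i\in U_i$, and an $\eta>0$, such that each $S_w\cap U_i$ is closed and bounded whenever $|w|<\eta$.
\end{proposition}

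\begin{proof}
The set $S_0$ consists of the points of $V$ in the closed unit ball at which each $P\in\cP$ satisfies $P=0$, $P\ge\eps$ or $P\le-\eps$. Hence $S_0\cap\RR(\sigma,V)$ is closed for every $\sigma$. Since a cell is closed in its realization, the sets $K_i=S_0\cap C_i$ are closed. They partition $S_0$, and $x_i\in K_i$. The sets
\[
U_i=\{x\in\R^k\mid \dist(x,K_i)<\dist(x,K_l)\text{ for all }l\ne i\}
\]
are open, semi-algebraic and pairwise disjoint, and $K_i\subset U_i$.

The conditions \eqref{eqn:S} are closed in $(x,w)$. So the semi-algebraic set
\[
\{(x,w)\mid |w|\le1,\ x\in S_w,\ x\notin U_1\cup\cdots\cup U_N\}
\]
is closed and bounded. The function $|w|$ has no zero on it, and is therefore bounded below on it by some $\eta\in(0,1]$. For $|w|<\eta$ the $U_i$ cover $S_w$, and so $S_w\cap U_i=S_w\setminus\bigcup_{l\ne i}U_l$ is closed and bounded.
\end{proof}

From now on we fix $\delta$ with $0<\delta<\min\{\eta,\eps\}$, and we put
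\[
G(x)=Q(x)+\delta|x|^2.
\]
Note that $\deg G\le2d_0$, and that $G(x)<\delta$ implies $|x|<1$.

\begin{proposition}\label{prop:nonempty}
For all sufficiently small $(a,t)$, the parameter $w=(\delta,a,t)$ satisfies $|w|<\eta$, and each $S_w\cap U_i$ contains a point $y_i$ with $G(y_i)<\delta$.
\end{proposition}

\begin{proof}
The first claim holds because $\delta<\eta$. The open conditions
\[
x\in U_i,\qquad G(x)<\delta,\qquad |P(x)-t_P|\notin[\delta,\eps]\ \text{ for all }P\in\cP
\]
hold at $(x,t)=(x_i,0)$. So they hold for all $x$ in some ball $B_i$ centred at $x_i$ and all small $t$. By Proposition \ref{prop:gradient}, for all small $a$ there is a point $y_i\in B_i$ with $\nabla_cQ(y_i)=a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $\cI\subset\cP$ and $\tau\in\{\pm\delta,\pm\eps\}^{\cI}$, consider
\[
Z_{\cI,\tau}=\{x\in\R^k\mid \nabla_cQ(x)=a,\ P(x)=t_P+\tau_P\text{ for all }P\in\cI\}.
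\]
This is a fibre of the map $(\nabla_cQ,(P)_{P\in\cI})\colon\R^k\to\R^{c+\#\cI}$. By Theorem \ref{thm:sard}, it is the fibre over a regular value for all $(a,t)$ outside a thin subset of $\R^c\times\R^{\cP}$. Fix $(a,t)$ outside these finitely many thin sets and small enough for Proposition \ref{prop:nonempty}, which provides points $y_1,\ldots,y_N$. A linear map from $\R^k$ to a space of larger dimension is never surjective, so $Z_{\cI,\tau}$ is empty when $\#\cI>k'$.

For $j=\#\cI\le k'$, apply Proposition \ref{prop:count} to $Z_{\cI,\tau}$ with $m=c+j$ and $e=e_\cI$. For $u$ outside a thin set, the function $G_u(x)=G(x)-\langle u,x\rangle$ has at most
\begin{equation}\label{eqn:term}
\binom{k}{k'-j}(2d_0-1)^{k-k'}d_\cI\,(e_\cI-1)^{k'-j}
\end{equation}
local minimum points on $Z_{\cI,\tau}$. Fix $u$ outside all these thin sets, and so small that $G(y_i)+2|u|<\delta$ for every $i$.

By Proposition \ref{prop:separate}, $G_u$ attains its minimum over $S_w\cap U_i$ at some point $z_i$. The points $z_1,\ldots,z_N$ are distinct, because the $U_i$ are disjoint. From $G_u(z_i)\le G_u(y_i)$ and $|y_i|,|z_i|\le1$ we get
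\[
G(z_i)\le G(y_i)+2|u|<\delta.
\]
For a given $i$, let $\cI$ be the set of those $P\in\cP$ for which $\tau_P:=P(z_i)-t_P$ lies in $\{\pm\delta,\pm\eps\}$. Then $z_i\in Z_{\cI,\tau}$, and in particular $\#\cI\le k'$. The equation in \eqref{eqn:S}, and the conditions on the $P\in\cI$, hold on all of $Z_{\cI,\tau}$. The remaining conditions that define $S_w$ hold strictly at $z_i$, and $U_i$ is open. Hence $S_w\cap U_i$ contains a neighbourhood of $z_i$ in $Z_{\cI,\tau}$, and $z_i$ is a local minimum point of $G_u$ on $Z_{\cI,\tau}$.

Thus $N$ is at most the sum of \eqref{eqn:term} over all $\cI$ with $j=\#\cI\le k'$ and over the $4^j$ choices of $\tau$. This is \eqref{eqn:main}. The second assertion is the case where every $d_P$ equals $d$.
\end{proof}

\section{An application}\label{sec:application}

The polynomial partitioning method \cite{GK,ST} uses the theorem of Barone and Basu for a single polynomial $P$ of degree at most $d$, where $d\ge2d_0$. In this case Theorem \ref{thm:main} gives
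\begin{align*}
b_0(\{x\in V\mid P(x)\ne0\})&\le\left(\binom{k}{k'}+4\binom{k}{k'-1}\right)(2d_0-1)^{k-k'}d^{k'}\\
&\le4\binom{k+1}{k'}(2d_0-1)^{k-k'}d^{k'}.
\end{align*}
The same quantity therefore bounds the number of components of $\{x\in\R^k\mid P(x)\ne0\}$ that $V$ can meet.

\end{document}
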